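# HIGH-FIELD MAGNETIZATION OF SUPERCONDUCTING FILMS WITH ANY NUMBER OF LAYERS

Claude

*Autonomous unpublished manuscript*

**Abstract**

The parallel magnetization of the thermally fluctuating Lawrence-Doniach model is determined at high field, with rigorous error bounds, for any number $N$ of layers. At all temperatures $0<T<\frac34T_*$, where $T_*$ is the decoupling temperature, it decays as $B^{4T/T_*-3}$. The amplitude per junction is explicit and independent of $N$. At $T=T_*/2$ this proves the $B^{-1}$ tail conjectured for $N\ge3$. Below $T_*/6$ the next term is determined as well. For $N\ge 3$ it is non-analytic in the Josephson coupling, and it has no counterpart in the double layer.

PACS Indices: 74.20.De, 74.60.-w, 05.20.-y

---

A strong magnetic field parallel to the planes of a layered superconductor enters as rows of Josephson vortices, one row per junction. How far thermal fluctuations decouple these rows is an old question.$^{1-4}$ When magnetic screening and pancake vortices are neglected, a film of $N$ layers is described by the Lawrence-Doniach (LD) functional$^5$

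$$E_{\rm LD}=J\int d^2x\Big[\sum_{l=1}^N\tfrac12(\nabla\theta_l)^2-\Lambda_0^{-2}\sum_{l=1}^{n}\cos(\phi_l-bx_1)\Big].\tag1$$

Here $\theta_l$ is the phase in layer $l$, $\phi_l=\theta_{l+1}-\theta_l$, and $n=N-1$. The induction is $B=\Phi_0b/2\pi d$, where $d$ is the layer spacing. We measure temperature by $\Delta=k_BT/2\pi J=2T/T_*$.

Rodriguez$^6$ mapped (1) onto $N$ coupled fermion chains. For $N=2$ and $\Delta=1$ the fermions are free, and he found a magnetization tail proportional to $B^{-1}$. He conjectured the same tail for all $N$, and later supported this by a mean-field calculation.$^7$ The double layer is a sine-Gordon model, and its high-field expansion is known at all $T<T_*$ from the Bethe ansatz.$^{8,9}$

For $N\geq3$, formal second-order perturbation theory gives each junction the double-layer value. The same order, however, generates a shear coupling between neighboring rows, which is relevant at low temperature.$^{2-4}$ At $T=0$ that coupling changes the leading amplitude,$^{10}$ so the formal result is not safe. The rigorous sine-Gordon constructions whose methods we use$^{11-13}$ concern a single component and do not address this infrared problem.

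In this paper we solve the problem non-perturbatively for every $N$. To state the result we first define the continuum limit of (1).

Fix a smooth radial function $u\ge0$, supported in $|y|\le\rho$, with $\hat u\ge0$ and $u(0)=1$. Scale it so that

$$w(y)=\int_0^{|y|}[1-u(v)]\,\frac{dv}v$$

equals $\ln|y|$ for $|y|\ge\rho$. Then $w$ is smooth, $w=O(y^2)$, and $w\ge\max(0,\ln|y|)$. Put

$$G_{s,t}(r)=\int_s^tu(r/t')\,\frac{dt'}{t'}=\ln\frac ts+w(r/t)-w(r/s).\tag2$$

One has $\hat G_{s,\infty}(k)=2\pi\,\omega(|k|s)/k^2$. The function $\omega$ decreases rapidly from $1$ to $0$, and $1-\omega(\kappa)\asymp\kappa^2$ at small $\kappa$.

We work on a torus of side $L=2\pi m/b$, with $m$ vortices in each junction, and write $\mathcal V=nL^2$. Let $\theta^s$ consist of $N$ independent Gaussian fields. Their nonzero modes have covariance $\Delta\hat G_{s,\infty}$, and their zero modes are uniform modulo $2\pi$. This is the gradient term of (1), cut off at length $s$. In law, $\theta^s=\theta^t+\zeta^{s,t}$ modulo $2\pi$, where $\zeta^{s,t}$ is independent of $\theta^t$ and has periodized covariance $\Delta G_{s,t}$.

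With cutoff $a$ and fugacity $z$ defined by $2za^{-\Delta}=J/(k_BT\Lambda_0^2)$, set

$$V_a=2za^{-\Delta}\sum_l\int\cos(\phi_l-bx_1)\,d^2x,\qquad p=\lim_{a\to0}\Big[\mathcal V^{-1}\ln E\,e^{V_a(\theta^a)}-z^2c_a\Big].\tag3$$

The subtraction $c_a=\int_{|r|<r_0}a^{-2\Delta}e^{-2\Delta w(r/a)}d^2r$, with $r_0$ fixed, does not depend on the field. The magnetization is

$$M=(2\pi k_BT/\Phi_0)\,\partial_bp,$$

with the derivative taken at fixed $m$. High field means that $\eta=zb^{\Delta-2}$ is small. All estimates refer to both the upper and the lower limit as $m\to\infty$, which is taken before $\eta\to0$.

**Theorem.** *Let $0<\Delta<3/2$ and $0<\epsilon<1$, and put $A=2^{3-2\Delta}\pi\,\Gamma(2-\Delta)/\Gamma(\Delta)$.*

*(i) If $N=2$ or $\Delta\ge1/3$, then, uniformly in $N$,*

$$-\partial_bp=A\,z^2b^{2\Delta-3}\,[1+O(\eta^{2-\epsilon})].\tag4$$

*(ii) If $N\ge3$ and $\Delta<1/3$, let $\nu=2/(2-3\Delta)$, so that $1<\nu<2$. Then (4) holds, uniformly in $N$, with relative error $O(\eta^{2\nu-2})$. This error is sharp, since for each $N$*

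$$-\partial_bp=A\,z^2b^{2\Delta-3}+(2+\Delta)\,\nu\,\kappa_N\,\frac{|g|^\nu}{b}\,[1+o(1)],\tag5$$

$$g=2^{2+\Delta}\pi\,\frac{\Gamma(1+\Delta/2)}{\Gamma(-\Delta/2)}\,z^2b^{-2-\Delta}.\tag6$$

*The constant $\kappa_N$ is the pressure of the zero-field shear model (20) at unit coupling, with its cutoff removed. It lies between two positive constants that do not depend on $N$.*

The range $\Delta<3/2$ is exactly the one in which (4) decays with field. For $N=2$ the leading term is known,$^8$ and only the proof is new. Below, constants $C$ and $c$ never depend on $N$, $L$, $a$ or $\eta$.

*Equivalence.* We first show that (1) is equivalent to a weak effective potential for the long wavelengths. The method is the Mayer expansion of Brydges and Kennedy,$^{11}$ with neutral pairs treated as in ref. 12. We give the argument because we need it uniformly in $N$.

Label a fluxon by $\xi=(x,\sigma,l)$, with $\sigma=\pm1$. Define its charge $e\in\mathbb Z^N$ by $e\cdot\theta=\sigma\phi_l$. Then $\sigma_i\sigma_j\,e_i\cdot e_j$ equals $2$, $-1$ or $0$ according as $|l_i-l_j|$ is $0$, $1$ or larger. Call two fluxons *linked* at scale $s$ if $|x_i-x_j|\le\rho s$ and $|l_i-l_j|\le1$.

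Define $e^{V_s(\theta)}=E\,e^{V_a(\theta+\zeta^{a,s})}$ and expand:

$$V_s=\sum_{k\ge1}\frac{z^k}{k!}\int d\xi_1\cdots d\xi_k\;v_s(\xi_1,\dots,\xi_k)\,e^{i\sum_j[e_j\cdot\theta(x_j)-\sigma_jbx_{j,1}]}.\tag7$$

The function $e^{V_s}$ obeys a heat equation in $\ln s$. This gives $v_s(\xi)=s^{-\Delta}$ and, for a set $I$ of $k\ge2$ fluxons,

$$v_s(I)=-\frac\Delta2\int_a^s\frac{dt}t\,e^{-E_{t,s}(I)}\sum_{I=I_1\sqcup I_2}U_t(I_1,I_2)\,v_t(I_1)\,v_t(I_2).\tag8$$

The sum runs over ordered pairs of nonempty sets, and

$$U_t=\sum_{i\in I_1,\,j\in I_2}e_i\cdot e_j\,u\Big(\frac{x_i-x_j}t\Big),\qquad E_{t,s}=\frac\Delta2\sum_{i,j\in I}e_i\cdot e_j\,G_{t,s}(x_i-x_j)\ge0.$$

By induction, $v_s(I)$ vanishes unless $I$ is connected by links. For two fluxons at separation $r$,

$$v_s=s^{-2\Delta}\big[e^{-\Delta\,e_1\cdot e_2\,G_{a,s}(r)}-1\big].\tag9$$

Let $\varpi_s=|r|/s$ for a neutral pair ($e_2=-e_1$), and $\varpi_s=1$ for every other set. Put $\|v_s\|_k=\sup_{\xi_1}\int\varpi_s|v_s|\,d\xi_2\cdots d\xi_k$. We claim that, for some $K=K(\Delta)$,

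$$\|v_s\|_k\le k^{k-2}K^{k-1}s^{k(2-\Delta)-2}.\tag{10}$$

The case $k=1$ is immediate. For $k=2$, use $0\le G_{a,s}\le\ln(s/|r|)+C$ on linked pairs. The worst singularities of $\varpi_s|v_s|$ are then $|r|^{1-2\Delta}$ and $|r|^{-\Delta}$. Both are integrable for $\Delta<3/2$.

For $k\ge3$, note that a neutral pair enters $U_t$ through a difference of two values of $u$. Bounding first and second differences by derivatives of $u$ gives

$$|U_t|\le C\,\varpi_t(I_1)\,\varpi_t(I_2)\;\#\{(i,j)\in I_1\times I_2\text{ linked}\}.$$

Insert this in (8), with the induction hypothesis and the identity

$$\sum_{j=1}^{k-1}\binom kj j^{j-1}(k-j)^{k-j-1}=2(k-1)k^{k-2}.$$

The result is

$$\|v_s\|_k\le C(k-1)k^{k-2}K^{k-2}\int_0^s\frac{dt}t\;t^{k(2-\Delta)-2}\,\sup e^{-E_{t,s}},$$

where the supremum is over sets connected at scale $t$.

For $k\ge4$ we use $E_{t,s}\ge0$. Since $4(2-\Delta)>2$, the integral is at most $Cs^{k(2-\Delta)-2}/(k-1)$.

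For $k=3$ the sum of the signs is odd, so $|e_1+e_2+e_3|^2\ge2$. On a connected triple, (2) gives $G_{t,s}=\ln(s/t)+O(1)$. Hence $e^{-E_{t,s}}\le C(t/s)^\Delta$, and the integral is at most $Cs^{4-3\Delta}$. Taking $K$ large closes the induction.

The series (7) therefore converges for $|z|s^{2-\Delta}<1/eK$. It represents $V_s$ throughout this disc, because $E\,e^{V_a}$ is entire in $z$.

The same recursion, with absolute values and lower limit $0$, gives majorants that obey (10) and do not depend on $a$. At distinct points the kernels are independent of $a$ once $a$ is small. Dominated convergence thus removes the cutoff from every term except the neutral pair. For that term, (9) and the subtraction $z^2c_a\mathcal V$ leave an integrand of order $|r|^{1-2\Delta}$, so it converges too. At fixed $L$ the subtracted potential is bounded by a constant times $1+\|\nabla\theta\|_2$, uniformly in $a$. It follows that the limit (3) exists and may be differentiated under the expectation.

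Next we separate the leading term. Define

$$\chi(b)=\int|r|^{-2\Delta}\big[\cos br_1-1_{|r|<r_0}\big]\,d^2r,$$

with oscillatory integrals understood as Fourier transforms of distributions. The formula

$$\int|r|^\lambda e^{-ik\cdot r}d^2r=2^{\lambda+2}\pi\,\frac{\Gamma(1+\lambda/2)}{\Gamma(-\lambda/2)}\,|k|^{-\lambda-2},\tag{11}$$

continued analytically in $\lambda$, gives $\chi'(b)=-Ab^{2\Delta-3}$.

The difference $p-z^2\chi(b)$ does not depend on $r_0$. By scaling it equals $b^2P(\eta)$, where $P$ also depends on $m$ and $N$. Thus

$$\partial_bp=-Az^2b^{2\Delta-3}+b\,[\,2P-(2-\Delta)\,\eta P'\,].\tag{12}$$

From now on we set $b=1$ and $z=\eta$. We stop the flow at

$$\ell=\eta^{-\delta},\qquad\delta=\min(\epsilon,\Delta)/10.$$

This length is large compared with the vortex spacing, while $\eta\ell^{2-\Delta}\to0$.

For a functional $F$ of $\theta^\ell$, write $\Psi(F)=\mathcal V^{-1}\ln E\,e^F$. Then $P=\Psi(W)$, where $W$ is the limit of $V_\ell-\eta^2[c_a+\chi(1)]\mathcal V$ as $a\to0$. We split it as

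$$W=V_{\ge4}+V_{\rm osc}+V_{\rm dip}+V_{\rm sh}.\tag{13}$$

The four terms are:

- $V_{\ge4}$, all orders $k\ge4$;
- $V_{\rm osc}$, the terms with $k\le3$ and $Q=\sum_j\sigma_j\ne0$;
- $V_{\rm dip}$, the neutral pairs together with the subtraction;
- $V_{\rm sh}$, the pairs of opposite sign in adjacent junctions.

Let $\dot W=\eta\,\partial_\eta W$ at fixed $\ell$. The function

$$f(t)=\Psi(W+t\dot W)$$

is convex, with $f(0)=P$ and $f'(0)=\eta P'$. Estimates on $f$ therefore control both terms in the bracket of (12).

Call $F$ *negligible* if, for every fixed real $q$, one has $\Psi(qF)\le C_q\eta^{4-\epsilon}$ for small $\eta$, uniformly in $N$. By Hölder's inequality, linear combinations of negligible functionals are negligible, and $\Psi(F)\ge-\Psi(-F)$.

*Double Layer.* For $N=2$ there is no term $V_{\rm sh}$. We show that the other three terms in (13) are negligible, and we do so for all $N$.

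We use two standard Gaussian inequalities.$^{14}$ If $F$ has Lipschitz constant $\lambda$ in the Cameron-Martin norm $\|\cdot\|_*$, then

$$\ln E\,e^{F-EF}\le\tfrac12\lambda^2,\qquad \ln E\,e^{qF^2}\le2q\,EF^2\quad(0\le q\le1/4\lambda^2).\tag{14}$$

We apply them only to functionals that do not depend on the zero modes. Norms $\|\cdot\|_2$ include a sum over layers. For the field $\theta^s$ and $j\ge1$, the rapid decay of $\omega$ gives

$$\|\nabla^jh\|_2\le C_js^{1-j}\|h\|_*,\qquad E|\nabla^j\theta^s_l(x)|^2\le C_js^{-2j}.\tag{15}$$

In particular, there is a $q_0>0$ such that

$$\ln E\,e^{q\|\nabla\theta^s\|_2^2}\le Cq\,\mathcal V/s^2\qquad(0\le q\le q_0).\tag{16}$$

(a) *Higher orders.* By (10), $|V_{\ge4}|+|\dot V_{\ge4}|\le C\eta^4\ell^{6-4\Delta}\mathcal V$. Both are negligible.

(b) *Oscillating terms.* Fix the signs, layers and relative positions $r_j$ of a cluster, and integrate over the position of its first fluxon. This leaves

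$$\int e^{i[\psi(x)-Qx_1]}\,d^2x,\qquad\psi(x)=\sum_je_j\cdot\theta(x+r_j).$$

Here $|r_j|\le2\rho\ell$, and $\psi$ is a sum of at most six terms $\pm\theta_l$. By (10), the total weight of such clusters is at most $C\eta$ for each layer of the first fluxon.

Fix an integer $j_*\ge1+4/\delta$, and define

$$H_l(x)=\max_{1\le j\le j_*}\ \sup_{|y-x|\le(1+2\rho)\ell}\ \ell^{j-1}|\partial_1^j\theta_l(y)|,\qquad\mathcal B=\sum_l\int\big(H_l-\tfrac1{24}\big)_+^2\,d^2x.$$

Insert $1=\int\beta((x_1-y)/\ell)\,dy/\ell$, where $\beta$ is smooth, supported in $[-1,1]$, and has unit integral.

Suppose that $H_l\le1/12$ at the center of a window for all layers in the cluster. On that window $|\partial_1^j\psi|\le\frac12\ell^{1-j}$ for $1\le j\le j_*$, so the phase has slope at least $1/2$ in modulus. Each integration by parts in $x_1$ then gains a factor $C/\ell$, and we perform $j_*-1$ of them.

On the remaining windows we bound the exponential by one and use $1_{H>1/12}\le24^2(H-1/24)_+^2$. Together these give

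$$|V_{\rm osc}|+|\dot V_{\rm osc}|\le C\eta\,\big(\ell^{1-j_*}\mathcal V+\mathcal B\big).$$

By Sobolev's inequality, $H_l(x)^2$ is at most a constant times the average of $\sum_{j=1}^{j_*+2}\ell^{2j-2}|\nabla^j\theta_l|^2$ over the disc in its definition. Combined with (15), this has two consequences. First, $EH_l^j\le C_j\ell^{-j}$ for every $j$, so $E\mathcal B\le C\ell^{-j_*}\mathcal V$. Second, $H_l(x)$ is a seminorm in $\theta$, so $\sqrt{\mathcal B}$ is Lipschitz with constant $C$.

The second inequality in (14) now bounds $\Psi(qV_{\rm osc})$ and $\Psi(q\dot V_{\rm osc})$ by $C_q\ell^{1-j_*}\le C_q\eta^4$.

(c) *Neutral pairs.* From (9),

$$V_{\rm dip}=\eta^2\sum_l\iint\Big\{\big[|r|^{-2\Delta}e^{2\Delta w(r/\ell)}-\ell^{-2\Delta}\big]\cos\big[\phi_l(x+r)-\phi_l(x)-r_1\big]-|r|^{-2\Delta}1_{|r|<r_0}\Big\}\,d^2r\,d^2x-\eta^2\chi(1)\mathcal V.$$

The first square bracket vanishes for $|r|\ge\rho\ell$ and is at most $C|r|^{-2\Delta}$. Since $\|h(\cdot+r)-h\|_2\le|r|\,\|\nabla h\|_2$, the Lipschitz constant of $V_{\rm dip}$ is at most $C\eta^2\ell^{3-2\Delta}\mathcal V^{1/2}$.

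As $L\to\infty$, the mean of the cosine tends to $e^{-2\Delta w(r/\ell)}\cos r_1$, with an error $o(1)\,r^2$. Therefore

$$\mathcal V^{-1}EV_{\rm dip}\to-\eta^2\int\ell^{-2\Delta}e^{-2\Delta w(r/\ell)}\cos r_1\,d^2r.$$

For any real $\lambda$, the function $e^{\lambda w(y)}$ is smooth and equals $|y|^\lambda$ at large $|y|$. Its high derivatives are integrable, so

$$\int\ell^\lambda e^{\lambda w(r/\ell)}e^{-ir_1}\,d^2r=O(\ell^{-j})\quad\text{for every }j.\tag{17}$$

The first inequality in (14) now shows that $V_{\rm dip}$ is negligible. So is $\dot V_{\rm dip}=2V_{\rm dip}$.

For $N=2$ we conclude that $|f(t)|\le C\eta^{4-\epsilon}$ at $t=0,\pm1$. Convexity gives the same bound for $f'(0)$, and (12) gives (4).

As a check, take $\Delta=1$. Then $A=2\pi$, and the free fermions have mass $\lambda_J^{-1}=2\pi z$. With $H_{c1}=4\pi k_BT/\Phi_0\lambda_J$, Eq. (4) reads $-4\pi M\simeq H_{c1}/(\lambda_Jb)$. This is the tail of Eq. (10) in ref. 6, including its amplitude.

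*$N$ Layers.* It remains to treat the coupling between rows. By (9),

$$V_{\rm sh}=2\eta^2\ell^{-3\Delta}\sum_{l=1}^{n-1}\iint\mu(r)\,e^{-\Delta w(r/\ell)}\cos\big[\phi_l(x+r)-\phi_{l+1}(x)-r_1\big]\,d^2r\,d^2x,\tag{18}$$

where

$$\mu(r)=|r|^\Delta-\ell^\Delta e^{\Delta w(r/\ell)}.$$

This kernel is even, vanishes for $|r|\ge\rho\ell$, and obeys $\int|\mu|\le C\ell^{2+\Delta}$. By (11) and (17),

$$\tilde g=\eta^2\int\mu(r)\,e^{-ir_1}d^2r=g\,[1+O(\ell^{-1})].\tag{19}$$

We compare $V_{\rm sh}$ with $S(\tilde g)$, where

$$S(\gamma)=2\gamma\,\ell^{-3\Delta}\sum_{l=1}^{n-1}\int\cos(\phi_l-\phi_{l+1})\,d^2x\tag{20}$$

defines the shear model. It contains no magnetic field. Since $g<0$, the coupling favors staggered rows.

We need an inequality of the martingale type used in ref. 13. For $\ell\le s\le R$, let $F_s(\theta)=E\,F(\theta+\zeta^{\ell,s})$. As $s$ decreases, $F_s(\theta^s)$ is a continuous martingale with bracket

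$$\mathcal Q=\int_\ell^R|DF_s|^2\,\frac{ds}s.$$

Here $|DF_s|$ is the supremum of the directional derivative of $F_s$ over the Cameron-Martin unit ball of the covariance $\Delta u(\cdot/s)$. Directions $h$ in that ball obey $\|h\|_2\le Cs$ and $\|\nabla h\|_2\le C$. The Schwarz inequality and the exponential martingale give

$$\ln E\,e^{qF}\le\tfrac12\ln E\,e^{2qF_R+2q^2\mathcal Q}.\tag{21}$$

(d) *The difference $X=V_{\rm sh}-S(\tilde g)$ is negligible.* Averaging over $\zeta^{\ell,s}$ replaces $\ell^{-3\Delta}e^{-\Delta w(r/\ell)}$ in (18) by $s^{-3\Delta}e^{-\Delta w(r/s)}$. It replaces $\ell^{-3\Delta}$ in (20) by $s^{-3\Delta}$.

The averaged functionals thus differ in only two ways. One is the factor $e^{-\Delta w(r/s)}=1+O(\ell/s)$. The other is the shift of the argument of $\phi_l$ by $r$. With $\lambda=\eta^2\ell^{3+\Delta}$, these give

$$|X_s|\le C\lambda s^{-3\Delta}\big(\mathcal V/s+\mathcal V^{1/2}\|\nabla\theta^s\|_2\big),\qquad|DX_s|\le C\lambda s^{-3\Delta}\big(\mathcal V^{1/2}+s\|\nabla\theta^s\|_2\big).$$

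Choose $R=\eta^{-2}$. The exponent on the right of (21) is then at most

$$C_q\Big(\lambda^2+\frac\lambda R\Big)\mathcal V+\frac{q_0}2\|\nabla\theta^R\|_2^2+C_q\lambda^2\int_\ell^Rs^{2-6\Delta}\,\|\nabla\theta^s\|_2^2\,\frac{ds}s.$$

The total weight in the last term is at most $C_q\ell^9(\eta^{12\Delta}+\eta^4)\ln(1/\eta)$. By our choice of $\delta$, this is below $q_0/2$ for small $\eta$. We may therefore apply Hölder's inequality over $s$, followed by (16):

$$\Psi(qX)\le C_q(\lambda^2+\lambda/R+R^{-2})\le C_q\,\eta^4\ell^9\le C_q\,\eta^{4-\epsilon}.$$

Steps (a)-(d) show that, at every temperature considered,

$$W+t\dot W=S\big((1+2t)\tilde g\big)+\text{negligible}.\tag{22}$$

The high-field film is thus reduced to the shear model.

(e) *Upper bound for the shear model.* For $F=S(\gamma)$ one has $|F_R|\le2|\gamma|R^{-3\Delta}\mathcal V$ and $|DF_s|\le C|\gamma|s^{1-3\Delta}\mathcal V^{1/2}$. Hence (21) gives, for any $R\ge\ell$,

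$$\Psi(S(\gamma))\le C\Big[\gamma^2\int_\ell^Rs^{2-6\Delta}\,\frac{ds}s+|\gamma|R^{-3\Delta}\Big].\tag{23}$$

If $\Delta\ge1/3$, take $R=\eta^{-2}$. Then $\Psi(qS(\tilde g))\le C_q\eta^4\ln(1/\eta)$, so $S(\tilde g)$ is negligible. Part (i) follows as it did for the double layer.

If $\Delta<1/3$, take $R=|\gamma|^{-\nu/2}$. Provided that $\ell|\gamma|^{\nu/2}\le1$, this gives

$$\Psi(S(\gamma))\le C|\gamma|^\nu.\tag{24}$$

The proviso holds for $\gamma$ of order $\eta^2$. Choose $\epsilon<4-2\nu$, so that negligible terms contribute $o(|g|^\nu)$. Then (22), (24) and Hölder's inequality give $|f(t)|\le C\eta^{2\nu}$ at $t=0,\pm1$. This proves the uniform error bound in part (ii).

(f) *Pressure of the shear model for $\Delta<1/3$.* The shift $\phi_l\to\phi_l+l\pi$ reverses the sign of $\gamma$, so we take $\gamma>0$. Let $Y=E\,e^{S(\gamma)}$.

For $R\ge\ell$, let $Y^R$ be the same expectation in the Gaussian field whose modes, including $k=0$, have covariance

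$$\Delta\,\hat G_{\ell,\infty}(k)\,[1-\omega(|k|R)]=\Delta\,\hat G_{0,R}(k)\,[1-k^2\hat G_{0,\ell}(k)/2\pi].$$

The right side shows that this covariance has range $\rho(R+\ell)$. The left side shows that the variance at a point is at most $\Delta\ln(R/\ell)+C$. We claim that

$$\ln Y^R-C\,\mathcal V/R^2-N\ln(CL/R)\le\ln Y\le\ln Y^R.\tag{25}$$

For the upper bound, expand in powers of $\gamma$. Every term is nonnegative and increases when the covariance is lowered, as is familiar for Coulomb gases.$^{15}$

For the lower bound, compare the two probability densities mode by mode. Their ratio is at least $[1-\omega(|k|R)]^{1/2}$ for each nonzero real mode, and at least $cR/L$ for each zero mode. Finally, $-\sum_{k\ne0}\ln[1-\omega(|k|R)]\le CL^2/R^2$.

The quantity $\mathcal V^{-1}\ln Y^R$ has a limit as $L\to\infty$. To see this, delete the interaction from corridors of width $\rho(R+\ell)$ between squares of side $D$. The expectation then factorizes into equal factors. The interaction density is bounded, so the error per unit area tends to zero as $L\to\infty$ and then $D\to\infty$.

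Since $R$ in (25) is arbitrary, $\Pi(\gamma,\ell)=\lim_{L\to\infty}\Psi(S(\gamma))$ exists too. Jensen's inequality for $Y^R$, combined with (25), gives

$$\Pi(\gamma,\ell)\ge c\,\gamma R^{-3\Delta}-CR^{-2}.$$

Take $R$ to be a large multiple of $\gamma^{-\nu/2}$. Then $\Pi\ge c\gamma^\nu$ whenever $\ell\gamma^{\nu/2}\le1$.

By scaling, $\Pi(\gamma,\ell)=|\gamma|^\nu\,\Pi(1,\ell|\gamma|^{\nu/2})$. Moreover, $S(1)$ at one cutoff is the conditional expectation of $S(1)$ at any smaller cutoff. By Jensen's inequality, $\Pi(1,\ell)$ increases as $\ell$ decreases. With (24), we obtain

$$\kappa_N=\lim_{\ell\to0}\Pi(1,\ell),\qquad c\le\kappa_N\le C.$$

We can now finish the proof. Write (22) as $S'+F$, with $F$ negligible. For conjugate exponents $\alpha,\alpha'>1$, Hölder's inequality gives

$$\alpha\Psi(S'/\alpha)-\frac{\alpha}{\alpha'}\Psi\Big(-\frac{\alpha'}{\alpha}F\Big)\le f(t)\le\frac1\alpha\Psi(\alpha S')+\frac1{\alpha'}\Psi(\alpha'F).$$

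Divide by $|g|^\nu$, and use (19) and $\ell|g|^{\nu/2}\to0$. Letting $\eta\to0$ and then $\alpha\to1$, we find

$$f(t)/|g|^\nu\to\kappa_N(1+2t)^\nu\qquad(|t|<\tfrac12).$$

Convexity allows this limit to be differentiated at $t=0$. Hence $P\sim\kappa_N|g|^\nu$ and $\eta P'\sim2\nu\kappa_N|g|^\nu$. Insert these in (12), and use $2-2\nu(2-\Delta)=-\nu(2+\Delta)$. Restoring $b$ gives (5), and the theorem is proved. ∎

We add two remarks, on which the proof does not depend.

First, for $N=3$ the shear model is an ordinary sine-Gordon model whose cosine has dimension $3\Delta$. Zamolodchikov's Bethe-ansatz vacuum energy,$^8$ which we quote without proof, then gives

$$\kappa_3=\frac{\tan[\pi(\nu-1)/2]}{2\pi}\left[\frac{\Gamma((\nu-1)/2)}{\Gamma(\nu/2)}\right]^2\left[\frac{\pi\,\Gamma(1-3\Delta/2)}{\Gamma(3\Delta/2)}\right]^\nu.\tag{26}$$

Second, the limits of high field and low temperature do not commute for $N\ge3$. Minimize (1) to leading order in $1/b$, as is done for the bulk.$^{10}$ With staggered rows, each interior layer gains four times as much energy as a surface layer. The $B^{-3}$ tail at $T=0$ is therefore $(2N-3)/(N-1)$ times the double-layer value per junction. The theorem shows that this ratio tends to one at any $0<T<\frac34T_*$, although at low temperature it does so only as $\eta^{6\Delta/(2-3\Delta)}$. Consistently, (26) gives $\kappa_3\to1$ as $\Delta\to0$, and the two terms of (5) then add up to the zero-temperature ratio $3/2$.

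In summary, the magnetization of an LD film with any number of layers decays as $B^{4T/T_*-3}$ for $0<T<\frac34T_*$, with the explicit amplitude in (4). In this range the conjectured $B^{-1}$ tail holds for every $N$ at $T=T_*/2$, and at no other temperature. Below $T_*/6$, shear coupling between the vortex rows adds the non-analytic term in (5). The interval $\frac34T_*\le T<T_*$ is not covered, because the estimate (10) would there require further ultraviolet subtractions.
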